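\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\MF}{M_{\mathrm{FHC}}}
\newcommand{\mass}{\operatorname{m}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title{Frequently hypercyclic multiples of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets have the form $\{t>0:\ tT\text{ is frequently hypercyclic}\}$ for an operator $T$ on a separable Banach space. They are exactly the analytic subsets of $(0,\infty)$ that are bounded away from zero, and each of them is realized on $\ell^1$. On Hilbert space we realize every $G_\delta$ set bounded away from zero. In particular, $T$ and $3T$ can be frequently hypercyclic while $2T$ is not, although $2T$ must then be topologically mixing. This solves for frequent hypercyclicity the problem of multiples that Badea, Grivaux and M\"uller studied for hypercyclicity, following a question of Pr\u{a}jitur\u{a}.
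\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real or complex separable Banach space, $X\ne\{0\}$. A bounded linear operator $T$ on $X$ is \emph{hypercyclic} if it has a dense orbit, and \emph{chaotic} if moreover its periodic points are dense. It is \emph{mixing} if, for all non-empty open sets $U$ and $U'$, the set $T^nU$ meets $U'$ for all large $n$. Following Bayart and Grivaux \cite{BG}, we call $T$ \emph{frequently hypercyclic} if there is $x\in X$ such that, for every non-empty open set $U$, the set $\{n:\ T^nx\in U\}$ has positive lower density:
\[
\liminf_{N\to\infty}\frac1N\,\#\{0\le n<N:\ T^nx\in U\}>0 .
\]
Such an $x$ is a \emph{frequently hypercyclic vector}. The books \cite{BM,GP} give the general background.

Multiplication by a scalar of modulus one preserves frequent hypercyclicity \cite[Theorem 6.28]{BM}. The behaviour of all the multiples of $T$ is therefore recorded by
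\[
\MF(T)=\{t>0:\ tT\text{ is frequently hypercyclic}\}.
\]
For the backward shift on $\ell^p$ this set is $(1,\infty)$. For any weighted shift on $\ell^p$ it is an interval, by the characterization due to Bayart and Ruzsa \cite{BR}.

For hypercyclicity, Pr\u{a}jitur\u{a} asked whether the corresponding set is always an interval. Badea, Grivaux and M\"uller \cite{BGM} showed that it is not: there is a bilateral weighted shift $T$ such that $T$ and $3T$ are hypercyclic and $2T$ is not. They also proved that every bounded $G_\delta$ subset of $(0,\infty)$ which is bounded away from zero is the set of hypercyclic multiples of an invertible Hilbert space operator. To our knowledge, neither of the following counterparts has been answered.

\begin{quest}\label{Q1}
Is $\MF(T)$ always an interval?
\end{quest}

\begin{quest}\label{Q2}
Which subsets of $(0,\infty)$ have the form $\MF(T)$?
\end{quest}

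A counterexample of the kind found in \cite{BGM} cannot exist here, because a multiple lying between two frequently hypercyclic multiples is always mixing (Proposition \ref{mixing}). A gap in $\MF(T)$ can only come from the frequency of the visits. Our main result shows that such gaps are nevertheless almost arbitrary, and answers Question \ref{Q2} completely. Recall that a set of real numbers is \emph{analytic} if it is empty or a continuous image of $\N^\N$. All Borel sets are analytic, and so are projections of Borel subsets of products of Polish spaces \cite[Section 14]{K}.

\begin{thm}\label{main}
For $M\subset(0,\infty)$, the following are equivalent.
\begin{enumerate}[(i)]
\item $M=\MF(T)$ for an operator $T$ on some separable Banach space.
\item $M=\MF(T)$ for an operator $T$ on $\ell^1$ (real or complex).
\item $M$ is analytic and bounded away from zero.
\end{enumerate}
\end{thm}

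For instance, there is an operator $T$ on $\ell^1$ such that $tT$ is frequently hypercyclic exactly when $t$ is a rational number larger than $1$. There is another one for which $\MF(T)$ is not a Borel set. Neither can happen for hypercyclic multiples, which always form a $G_\delta$ set.

A simpler construction gives a negative answer to Question \ref{Q1} on Hilbert space, for example with $M=\{1,3\}$.

\begin{thm}\label{hilbert}
Let $M\subset(0,\infty)$ be a $G_\delta$ set bounded away from zero. There is an operator $T$ on complex $\ell^2$ such that $tT$ is frequently hypercyclic and chaotic for $t\in M$, and is neither for $t\in(0,\infty)\setminus M$.
\end{thm}

We do not obtain a full description on Hilbert space; see Section \ref{final}.

Our operators are block triangular, and they are limits of conjugates of a block diagonal operator, in the spirit of the method of Anosov and Katok \cite{AK}. The use of periodic blocks which feed earlier blocks, and whose orbits are large for much of the time, is due to Menet \cite{Me} and was developed by Grivaux, Matheron and Menet \cite{GMM}. To prove Theorem \ref{main} we index some of the blocks by the nodes of a tree which codes $M$, and we store each node in the frequencies with which its block visits a dense sequence. A branch of the tree gives a frequently hypercyclic vector. Conversely, we show that on suitable long time intervals any frequently hypercyclic orbit uses a bounded number of these blocks, and this lets us recover a branch.

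Section \ref{constraints} contains the restrictions which hold for all operators. Section \ref{triangular} sets up the triangular construction and proves Theorem \ref{hilbert}. Theorem \ref{main} is proved in Section \ref{analytic}.

\section{Necessary conditions}\label{constraints}

We begin with the implication (i)$\Rightarrow$(iii) of Theorem \ref{main}. The implication (ii)$\Rightarrow$(i) is trivial.

\begin{prop}
The set $\MF(T)$ is analytic and bounded away from zero.
\end{prop}

\begin{proof}
For each open set $U$ and each $n$, the set $\{(t,x):\ t^nT^nx\in U\}$ is open in $(0,\infty)\times X$. Letting $U$ run through a countable base, we see that the pairs $(t,x)$ such that $x$ is frequently hypercyclic for $tT$ form a Borel set. Its projection $\MF(T)$ is analytic. A contraction is not hypercyclic, so $t\|T\|>1$ for all $t\in\MF(T)$.
\end{proof}

\begin{prop}\label{mixing}
If $t_1,t_2\in\MF(T)$ and $t_1<t<t_2$, then $tT$ is mixing.
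\end{prop}

\begin{proof}
We first recall an argument of Grosse-Erdmann and Peris. Let $x$ be frequently hypercyclic for an operator $S$, and let $U,U'$ be non-empty and open. Choose $m$ with $U\cap S^{-m}U'\neq\emptyset$, and let $E$ be the set of times at which the orbit of $x$ visits this set. Then $S^{m+a-a'}U$ meets $U'$ for all $a\ge a'$ in $E$. The difference set of a set of positive lower density has bounded gaps \cite[Theorem 9.7]{GP}. Hence $\{n:\ S^nU\cap U'\ne\emptyset\}$ has bounded gaps.

Apply this to $t_2T$ and to $t_1T$, with one of the two open sets equal to the unit ball. For all large $n$ we obtain $u_n\in U$ and $w_n\in X$ such that $(t_1T)^nw_n\in U'$, and such that the sequences $((t_2T)^nu_n)$ and $(w_n)$ are bounded. Put $x_n=u_n+(t_1/t)^nw_n$. Then $\operatorname{dist}(x_n,U)\to0$ and $\operatorname{dist}((tT)^nx_n,U')\to0$. Since $U$ and $U'$ are arbitrary, $tT$ is mixing.
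\end{proof}

\section{Triangular operators}\label{triangular}

In Theorems \ref{main} and \ref{hilbert} the empty set is realized by $T=0$. Otherwise, after rescaling, we may assume that $M\subset(1,\infty)$. We put
\[
R=\{1/t:\ t\in M\}\subset(0,1),
\]
and we look for $T$ such that $S=T/r$ is frequently hypercyclic exactly when $r\in R$.

\subsection{A general construction}\label{general}

Let $X$ be the $\ell^1$-sum or the $\ell^2$-sum of Banach spaces $G_1,G_2,\dots$, called \emph{blocks}. Let $\Pi_i$ be the projection onto $G_i$, and let $P_i=\Pi_1+\dots+\Pi_i$, with $P_0=0$. Each block carries a power bounded operator $A:G_i\to G_i$ of norm at most $4$, and a bounded operator $Y:G_i\to P_{i-1}X$. Then $V=I+Y$ is an automorphism of each space $P_iX$. On these spaces we define
\[
T=VAV^{-1}.
\]
The restriction of $T$ to $P_iX$ is power bounded and depends only on the first $i$ blocks. The identity $TV=VA$ shows that on $G_i$ we have
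\[
T=A+C_i,\qquad\text{where } C_i=YA-TY:\ G_i\to P_{i-1}X .
\]
We call $C_i$ the \emph{coupling} of $G_i$.

The blocks will be built by induction. Once $G_i$ is built we choose a positive integer $N_i$, its \emph{horizon}. We require that
\begin{equation}\label{small}
\|C_j\|\le 2^{-j}\,i^{-1}(10i)^{-N_i}\qquad\text{for all } i<j .
\end{equation}
Since $C_1=0$, the operator $T$ then extends to $X$, with $\|T\|\le5$.

\begin{lemma}\label{horizon}
Let $r\ge1/i$ and $S=T/r$. For $0\le n\le N_i$,
\[
\|P_iS^n-S^nP_i\|\le 1/i\qquad\text{and}\qquad \|\Pi_iS^n-(A/r)^n\Pi_i\|\le1/i .
\]
\end{lemma}

\begin{proof}
We have $P_iT-TP_i=\sum_{j>i}P_iC_j\Pi_j$ and $\Pi_iT-A\Pi_i=\sum_{j>i}\Pi_iC_j\Pi_j$. Both have norm at most $c=i^{-1}(10i)^{-N_i}$. By telescoping, both norms in the statement are at most $r^{-n}n5^{n-1}c\le(10i)^nc$.
\end{proof}

\subsection{Application to Hilbert space}

We use the following theorem of Bayart and Grivaux \cite{BG}, in the form given by Grivaux \cite{G}. An operator on a complex separable Hilbert space is frequently hypercyclic if it is \emph{perfectly spanning}. This means that, for every countable set $D$, the eigenvectors with unimodular eigenvalues outside $D$ span a dense subspace.

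\begin{prop}\label{open}
Let $O\subset(0,1)$ be open and non-empty. There is an operator $T$ on complex $\ell^2$, with $\|T\|\le5$, such that:
\begin{enumerate}[(a)]
\item for $r\in O$, the operator $T/r$ is perfectly spanning and has dense periodic points;
\item for $r\in(0,\infty)\setminus O$, it has no frequently hypercyclic vector and no non-zero periodic point.
\end{enumerate}
\end{prop}

\begin{proof}
We use an $\ell^2$-sum. At step $k$ we choose a vector $y_k\in P_{k-1}X$ and positive rationals $c_k,\gamma_k$ with $[c_k-3\gamma_k,c_k+3\gamma_k]\subset O$. By a diagonal enumeration we can arrange that, for every $r\in O$, the set $\{y_k:\ |r-c_k|<\gamma_k/2\}$ is dense in $X$.

Write $c=c_k$ and $\gamma=\gamma_k$. Let $Q=cI+\gamma B$, where $B$ is the backward shift on $\ell^2$, and let $\varphi$ be the first coordinate functional. Then $\|Q\|\le c+\gamma<1$ and $\|Q^{-1}\|\le(c-\gamma)^{-1}$. Let $G_k$ be the orthogonal sum of $d$ spaces $\ell^2\otimes e_j$, $j\in\Z/d\Z$. For $0\le j<d$ we put
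\begin{gather*}
\|u\otimes e_j\|=2^{-k}\Big(\frac2{c-\gamma}\Big)^j\|u\|,\\
A(u\otimes e_j)=Qu\otimes e_{j+1},\qquad Y(u\otimes e_j)=\varphi(Q^{-j}u)\,T^jy_k .
\end{gather*}
Then $A$ is power bounded and $\|A\|\le2(c+\gamma)/(c-\gamma)\le4$. The coupling vanishes on $\ell^2\otimes e_j$ for $j<d-1$, and
\[
C_k(u\otimes e_{d-1})=\varphi(Qu)y_k-\varphi(Q^{1-d}u)T^dy_k .
\]
Thus $\|C_k\|\le2^{k+2-d}\sup_j\|T^jy_k\|$, and \eqref{small} holds if $d$ is large.

If $r\notin O$, then $|r-c|\ge3\gamma$. So on $G_k$ either the positive or the negative powers of $A/r$ decay geometrically, with constants independent of $r$. Conjugating by $V$, we find $a_k>0$ and $\theta_k<1$ such that
\begin{equation}\label{hyp}
\|S^nz\|\le a_k\big(\theta_k^{\,n}\|z\|+\theta_k^{\,n'-n}\|S^{n'}z\|\big)
\end{equation}
for all $z\in P_kX$, $0\le n\le n'$ and $r\notin O$, where $S=T/r$. Choose $n_k\ge k$ with $3a_k\theta_k^{n_k}\le1/k$, and take the horizon $N_k=2k^2n_k$.

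(a) Let $r\in O$ and $|r-c_k|<\gamma_k/2$. The points $\lambda$ with $|\lambda|=r$ and $|\lambda-c_k|<\gamma_k/2$ form an arc. For such a $\lambda$, the vector $\kappa=\big(((\lambda-c_k)/\gamma_k)^n\big)_{n\ge0}$ satisfies $Q\kappa=\lambda\kappa$, $\varphi(\kappa)=1$ and $\|\kappa\|\le2$. The vectors $v_j=V(\kappa\otimes e_j)$ satisfy
\[
Tv_j=\lambda v_{j+1}\qquad\text{and}\qquad\|v_0-y_k\|\le2^{1-k}.
\]
Hence $v_0$ is a sum of eigenvectors of $T/r$ with eigenvalues $\omega\lambda/r$, $\omega^d=1$. We can choose $\lambda$ so that these eigenvalues avoid a given countable set, or so that they are roots of unity. This proves (a).

(b) Let $r\notin O$. Suppose that $\|x\|\le1$ and that $\{n:\ \|S^nx\|\le1\}$ has positive lower density. For large $k$ this set contains some $n'\in[2kn_k,2k^2n_k]$, and then $\|S^{n'}P_kx\|\le2$ by Lemma \ref{horizon}. By \eqref{hyp} and the same lemma,
\[
\|P_kS^nx\|\le2/k\qquad\text{for } n_k\le n\le kn_k .
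\]
Thus $\{n:\ \|P_jS^nx\|>\varepsilon\}$ has lower density zero for all $j$ and all $\varepsilon>0$. So $x$ is neither frequently hypercyclic nor a non-zero periodic point. Any vector of either kind has a non-zero multiple satisfying our assumption, and (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hilbert}]
Write $R=\bigcap_nO_n$ with $O_n\subset(0,1)$ open. Let $T$ be the $\ell^2$-sum of the operators given by Proposition \ref{open} for the sets $O_n$. If $r\in R$, then $T/r$ is perfectly spanning and has dense periodic points, so it is frequently hypercyclic and chaotic. If $r\notin R$, one of its direct summands has neither property, and hence neither has $T/r$.
\end{proof}

\section{Analytic sets of multiples}\label{analytic}

We now prove (iii)$\Rightarrow$(ii) in Theorem \ref{main}. The set $R\subset(0,1)$ is non-empty and analytic.

\subsection{A tree for $R$}

Fix a continuous surjection $\psi:\N^\N\to R$. A \emph{node} of depth $l\ge1$ is a sequence $((u_1,J^1),\dots,(u_l,J^l))$ such that:
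\begin{itemize}
\item $u_1,\dots,u_l\in\N$;
\item $J^1\supset\dots\supset J^l$ are open subintervals of $(0,1)$ with rational endpoints;
\item each $J^i$ has length at most $2^{-i}$ and contains $\psi(\alpha)$ for some $\alpha$ beginning with $u_1,\dots,u_i$.
\end{itemize}
We identify the nodes with the positive integers, in such a way that every node comes after its proper initial segments. For a node $k$, let $\dep(k)$ be its depth and $J_k$ its last interval. For $p\le\dep(k)$, let $k|p$ be its initial segment of depth $p$. Then $k|p$ increases with $p$, and
\[
p\le k|p\le k,\qquad J_k\subset J_{k|p}.
\]
A \emph{branch} is a sequence of nodes $(k_i)_{i\ge1}$ with $\dep(k_i)=i$ and $k_{i+1}|i=k_i$.

\begin{lemma}\label{tree}
If $r\in R$, there is a branch with $r\in J_{k_i}$ for all $i$. Conversely, if $r\in\overline{J_{k_i}}$ for all the nodes of some branch, then $r\in R$.
\end{lemma}

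\begin{proof}
If $r=\psi(u)$, use the terms of $u$ and small nested intervals around $r$. Conversely, a branch determines some $u\in\N^\N$. If $r\in\overline{J_{k_i}}$ for all $i$, there are $\alpha_i\to u$ with $|\psi(\alpha_i)-r|\le2^{-i}$. Hence $r=\psi(u)$.
\end{proof}

\subsection{The operator}

We apply Section \ref{general} to an $\ell^1$-sum with blocks
\[
G_{2k-1}=E_k,\qquad G_{2k}=F_k\qquad(k\ge1),
\]
and we write $X_k=P_{2k}X$. Each block is a weighted $\ell^1$-space with a countable basis, so $X$ is isometric to $\ell^1$. The components of a vector $u$ are denoted by $u_{E_k}$ and $u_{F_k}$. The \emph{mass} $\mass(u)$ of $u\in X_k$ is the sum of the moduli of its coefficients, without the weights. All basis vectors of $X_k$ will have norm at least $2^{-k}$, so that
\[
\mass(u)\le2^k\|u\|\qquad(u\in X_k).
\]
Along the way we choose numbers $1=\varepsilon_0\ge\varepsilon_1\ge\dots>0$ and vectors $y_k\in X_{k-1}$. A diagonal enumeration ensures that $(y_k)$ is dense in $X$.

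\subsubsection*{The block $E_k$}
This block provides periodic orbits passing near $y_k$. Its basis vectors are $e^k_{\rho,j}$, where $\rho\in\Q\cap(2^{-k},1)$ and $j\in\Z/d_k\Z$. For $0\le j<d_k$ we put
\[
\|e^k_{\rho,j}\|=2^{-k}(2/\rho)^j,\qquad Ae^k_{\rho,j}=\rho\, e^k_{\rho,j+1},\qquad Ye^k_{\rho,j}=\rho^{-j}T^jy_k .
\]
Then $A$ is power bounded and $\|A\|\le2$.

Let $a=\sup_j\|V^{-1}T^jy_k\|<\infty$. Separating the indices $j<m$ from the indices $j\ge m$, we get for every $m$, whatever the value of $d_k$,
\[
\|V^{-1}Yu\|\le a\big(2^{km}\mass(u)+2^{k-m}\|u\|\big)\qquad(u\in E_k).
\]
So we can fix $\varepsilon_k\le\varepsilon_{k-1}$, independently of $d_k$, such that
\begin{equation}\label{eps}
u\in E_k,\quad\|u\|\le2,\quad\mass(u)\le\varepsilon_k\quad\Longrightarrow\quad\|V^{-1}Yu\|\le4^{-k}\varepsilon_{k-1}/10 .
\end{equation}
Next we choose integers $l_k$ and $d_k$, with $(d_k)$ increasing, such that
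\begin{equation}\label{ld}
2^{l_k-k}\varepsilon_k\ge80\qquad\text{and}\qquad d_k\ge(2^{k+1}+1)\,l_k .
\end{equation}
The coupling vanishes on $e^k_{\rho,j}$ for $j<d_k-1$, and it sends $e^k_{\rho,d_k-1}$ to $\rho y_k-\rho^{1-d_k}T^{d_k}y_k$. Its norm is at most $2^{k+2-d_k}\sup_j\|T^jy_k\|$. We take $d_k$ so large that \eqref{small} holds. The horizon of $E_k$ is $d_k$.

\subsubsection*{The block $F_k$}
This block follows the periodic orbits of $E_p$, for $p\le\dep(k)$, during a proportion of time comparable to $2^{-(k|p)}$.

Let $g\ge d_k$ be a large integer and put $H_k=2^g$. Let $L_k$ be a prime between $2^{k+4}(g+k)$ and $2^{k+5}(g+k)$. Split $\{0,\dots,L_k-1\}$ into consecutive intervals $I_{k,0},I_{k,1},\dots,I_{k,\dep(k)}$, in this order, with
\[
\#I_{k,p}=\big\lfloor2^{-(k|p)-2}L_k\big\rfloor\qquad(1\le p\le\dep(k)).
\]
We also regard them as subsets of $\Z/L_k\Z$. Note that $\#I_{k,0}\ge3L_k/4$. Define an $L_k$-periodic function $h_k$ by
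\[
h_k(j)=
\begin{cases}
\min(2^{j-k},H_k)&\text{if } j\in I_{k,0},\\
\max\big(2^{-p},\,2^{j-\max I_{k,p}}H_k\big)&\text{if } j\in I_{k,p},\ p\ge1 .
\end{cases}
\]
Since $g+k\le2^{-k-4}L_k$, it has the following properties.
\begin{enumerate}[(H1)]
\item $2^{-k}\le h_k\le H_k$ and $h_k(j+1)\le2h_k(j)$. Moreover $h_k=H_k$ at the last point of each $I_{k,p}$, $p\ge0$.
\item $h_k=H_k$ on at least half of $\Z/L_k\Z$.
\item For $p\ge1$ we have $h_k\ge2^{-p}$ on $I_{k,p}$. Equality holds on a subinterval of length at least $2^{-(k|p)-3}L_k$, and this number is at least $2d_p$.
\item If $q\le k$, then $h_k<2^{-q}$ on a proportion at most $2^{-q}$ of $\Z/L_k\Z$.
\end{enumerate}
For (H4), observe that such points lie in $[0,k)$ or in some $I_{k,p}$ with $p>q$.

The basis vectors of $F_k$ are $f^k_{\rho,D,j}$, where $\rho\in\Q\cap J_k$, $D$ is a positive integer and $j\in\Z$. We say that $f^k_{\rho,D,j}$ is \emph{running} if $0\le j<DL_k$. Its norm is $h_k(j)$ if it is running, and $2^{-k}$ otherwise. We put
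\[
Af^k_{\rho,D,j}=\rho f^k_{\rho,D,j+1}.
\]
By (H1), $A$ is power bounded and $\|A\|\le2$. If $f^k_{\rho,D,j}$ is running, $j\bmod L_k\in I_{k,p}$ with $p\ge1$, and $\rho>2^{-p}$, we put
\[
\Theta f^k_{\rho,D,j}=e^p_{\rho,\;j\bmod d_p}.
\]
We let $\Theta$ vanish on all the other basis vectors, including those of the blocks $E_k$. On $F_k$ we define $Y=V\Theta$.

The coupling of $F_k$ is $V(\Theta A-A\Theta)$. It vanishes on $f^k_{\rho,D,j}$ unless this vector is running and $j\bmod L_k$ is the last point of some $I_{k,p}$. In that case the vector has norm $H_k$, while its image has norm at most $2\sup_{p\le k,\rho,i}\|Ve^p_{\rho,i}\|$, a finite number independent of $g$. So we can take $g$ so large that \eqref{small} holds, that $L_k$ and $H_k$ exceed their predecessors, and that
\begin{equation}\label{LH}
4L_k/H_k\le2^{-k}\varepsilon_k/10 .
\end{equation}

Finally, let $\Gamma_k$ be an integer larger than both $6\cdot2^k\|V^{-1}|_{X_k}\|$ and $\sup_n\|T^n|_{X_k}\|$. Put
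\[
\Lambda_k=\Gamma_kL_1\cdots L_k\qquad\text{and}\qquad\nu_k=\Gamma_kH_k .
\]
The horizon of $F_k$ is $\Lambda_k^{\nu_k+3}$. This completes the definition of $T$.

\subsection{From a branch to a frequently hypercyclic vector}

\begin{prop}\label{yes}
If $r\in R$, then $S=T/r$ is frequently hypercyclic.
\end{prop}

\begin{proof}
Take a branch with $r\in J_{k_i}$ for all $i$. Put $n_1=0$ and $n_{i+1}=n_i+D_iL_{k_i}$, where $D_i$ is so large that $n_{i+1}\ge iL_{k_{i+1}}$. Choose $\rho_i\in\Q\cap J_{k_i}$ with $\rho_i<r$ and $(\rho_i/r)^{n_{i+1}}\ge1-2^{-i}$. Write
\[
f_i(n)=f^{k_i}_{\rho_i,D_i,n-n_i}\qquad\text{and}\qquad x=\sum_{i\ge1}Vf_i(0).
\]
The vector $f_i(n)$ is running exactly when $n_i\le n<n_{i+1}$. At all other times $Vf_i(n)=f_i(n)$ has norm $2^{-k_i}$. So the series converges, and $S^nx=\sum_i(\rho_i/r)^nVf_i(n)$. For $n_i\le n<n_{i+1}$ we get
\begin{equation}\label{one}
\big\|S^nx-(\rho_i/r)^nVf_i(n)\big\|\le\sum_{j\ge1}(\rho_j/r)^n2^{-k_j},
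\end{equation}
and the right side tends to $0$ as $n\to\infty$.

Given a non-empty open set $U$, choose $p$ such that $2^{-p}<r$ and $U$ contains the open ball with centre $y_p$ and radius $2^{2-p}$. Let $i\ge p$ be so large that $\rho_i>2^{-p}$. Call $n\in[n_i,n_{i+1})$ \emph{good} if $j=n-n_i$ is a multiple of $d_p$, $j\bmod L_{k_i}\in I_{k_i,p}$ and $h_{k_i}(j)=2^{-p}$. For good $n$,
\[
Vf_i(n)=f_i(n)+e^p_{\rho_i,0}+y_p
\]
is within $2^{1-p}$ of $y_p$. By \eqref{one} and the choice of $\rho_i$, we have $S^nx\in U$ for all large good $n$.

Since $k_i|p=k_p$, property (H3) shows that good times make up a proportion at least $2^{-k_p-4}/d_p$ of each of the $D_i$ periods in $[n_i,n_{i+1})$. This bound does not depend on $i$, and $L_{k_i}/n_i\to0$. Hence the good times have positive lower density.
\end{proof}

\subsection{Two estimates}

The first lemma says that an orbit is rarely both bounded and of noticeable mass in $E_k$.

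\begin{lemma}\label{rare}
Let $k\ge2$, $1/k\le r\le1$, $S=T/r$ and $z\in X$. In any interval of at least $d_k$ non-negative integers, the proportion of times $n$ such that
\[
\|S^nz\|\le2\qquad\text{and}\qquad\mass\big((S^nz)_{E_k}\big)>\varepsilon_k/10
\]
is at most $2^{-k}$.
\end{lemma}

\begin{proof}
Let $n$ be such a time and $u=(S^nz)_{E_k}$. By \eqref{ld}, the coefficients of $u$ with $j\ge l_k$ have mass at most $2\cdot2^{k-l_k}\le\varepsilon_k/40$. So those with $j<l_k$ have mass at least $\varepsilon_k/20$. If $j<l_k$ and $l_k\le i\le d_k-l_k$, then
\[
\|(A/r)^ie^k_{\rho,j}\|=2^{-k}(2/\rho)^j(2/r)^i\ge2^{l_k-k}.
\]
Thus $\|(A/r)^iu\|\ge4$, and $\|S^{n+i}z\|\ge3$ by Lemma \ref{horizon}.

It follows that any $d_k-l_k$ consecutive integers include at most $l_k$ of the times in question. Their proportion is therefore at most $2l_k/(d_k-l_k)\le2^{-k}$.
\end{proof}

The second lemma compares $z$ with $V^{-1}z$ when the later blocks $E_k$ carry little mass. We write $\Theta_qu=(\Theta u)_{E_q}$.

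\begin{lemma}\label{clean}
Let $q\le K$ and $z\in X_K$. Assume that $\|z\|\le2$ and that $\mass(z_{E_k})\le\varepsilon_k$ for all $k>q$. Then $\xi=V^{-1}z$ satisfies
\[
\sum_{k\ge q}\|\xi_{F_k}\|\le3\qquad\text{and}\qquad\big|\mass(z_{E_q})-\mass(\xi_{E_q})\big|\le\mass(\Theta_q\xi)+\varepsilon_q/10 .
\]
\end{lemma}

\begin{proof}
We have $V^{-1}=I-V^{-1}Y$, and $V^{-1}Y=\Theta$ on the blocks $F_k$. Hence
\[
\xi=z-\Theta z-w\pmod{X_{q-1}},\qquad\text{where } w=\sum_{k>q}V^{-1}Yz_{E_k}.
\]
By \eqref{eps}, $\|w\|\le2^{-q}\varepsilon_q/10$. For $k\ge q$ we have $\xi_{F_k}=z_{F_k}-w_{F_k}$, which gives the first inequality.

The map $\Theta_q$ depends only on the components in the blocks $F_k$ with $k\ge q$. Thus $\Theta_qz=\Theta_q\xi+\Theta_qw$, and
\[
z_{E_q}=\xi_{E_q}+\Theta_q\xi+\Theta_qw+w_{E_q}.
\]
By (H3), $\mass(\Theta_qw)+\mass(w_{E_q})\le2^q\|w\|\le\varepsilon_q/10$. This gives the second inequality.
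\end{proof}

\subsection{From a frequently hypercyclic vector to a branch}

\begin{prop}\label{no}
If $r>0$ and $S=T/r$ is frequently hypercyclic, then $r\in R$.
\end{prop}

\begin{proof}
Let $x$ be a frequently hypercyclic vector with $\|x\|\le1$. Let $U_0$ be the open unit ball, and for $p\ge2$ let
\[
U_p=\{u\in U_0:\ \mass(u_{E_p})>2\}.
\]
This set is open and contains $3e^p_{\rho,0}$. For $p=0$ and $p\ge2$, choose $\delta_p>0$ such that the visits of the orbit of $x$ to $U_p$ have lower density larger than $3\delta_p$.

Let $K$ be large. Write $\Lambda=\Lambda_K$, $\nu=\nu_K$, and
\[
z(n)=S^nP_{2K}x,\qquad\xi(n)=V^{-1}z(n)=(A/r)^n\xi(0).
\]
By Lemma \ref{horizon}, $\|z(n)-P_{2K}S^nx\|\le1/K$ for $n\le\Lambda^{\nu+3}$. Consider the intervals of integers
\[
W_i=[\Lambda^i,\Lambda^{i+1}),\qquad1\le i\le\nu+2 .
\]
Their lengths are multiples of $L_1\cdots L_K$ and are at least $d_K$. Since $\Lambda_K\to\infty$, for each fixed $p\ge2$ and all large $K$ the following holds in every $W_i$:
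\begin{align}
&\|z(n)\|\le2\ \text{ for a proportion at least }2\delta_0\text{ of the times};\label{d0}\\
&\|z(n)\|\le2\text{ and }\mass(z(n)_{E_p})>1\ \text{ for a proportion at least }2\delta_p .\label{dp}
\end{align}
If $r>1$, then $\|z(n)\|\le\Gamma_Kr^{-n}\le\Lambda r^{-\Lambda}$ on $W_1$, which contradicts \eqref{dp} for $p=2$ and large $K$. So $r\le1$. We fix an integer $q_0\ge\max(2,1/r)$ with $2^{1-q_0}\le\delta_0$.

\medskip
\emph{Step 1. An interval on which the coefficients are almost constant.}
By \eqref{d0} there is $N\in W_{\nu+2}$ with $\|z(N)\|\le2$. Then
\[
\mass(\xi(0))+\mass(\xi(N))\le\Gamma_K/2 .
\]
For a basis vector $b$ of $X_K$, let $\rho_b$ be its parameter $\rho$ and let $\alpha_b$ be its coefficient in $\xi(0)$. Put $a_b(n)=|\alpha_b|(\rho_b/r)^n$. Since $A$ permutes the basis up to the factors $\rho_b$, the numbers $a_b(n)$ are the moduli of the coefficients of $\xi(n)$. Put $g_b(n)=0$ if $b=f^k_{\rho,D,j}$ and $f^k_{\rho,D,j+n}$ is not running, and $g_b(n)=a_b(n)$ in all other cases.

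Each $g_b$ is a non-negative monotone function multiplied by the indicator of an interval. Its total variation on $[0,N]$ is thus at most $2(a_b(0)+a_b(N))$. The sum of these variations is at most $\Gamma_K$. As $\nu=\Gamma_KH_K$, one of the intervals $W_1,\dots,W_\nu$, which we call $W$, satisfies
\begin{equation}\label{flat}
\sum_b|g_b(n)-g_b(n')|\le1/H_K\qquad(n,n'\in W).
\end{equation}
Moreover, every $n\in W$ has $n\ge\Lambda$ and $N-n\ge\Lambda$. Comparing $a_b(n)$ with $a_b(0)$ if $\rho_b<r$, and with $a_b(N)$ if $\rho_b>r$, we obtain for every $\eta>0$
\begin{equation}\label{radii}
\sum_{|\rho_b-r|\ge\eta}g_b(n)\le\Lambda(1+\eta)^{-\Lambda}\qquad(n\in W).
\end{equation}

Fix $n_0\in W$. For $k\le K$ and $j\in\Z/L_k\Z$, let $\mu_k(j)$ be the sum of $g_b(n_0)$ over all $b=f^k_{\rho,D,i}$ with $i\equiv j\pmod{L_k}$. Put $\bar\mu_k=\sum_j\mu_k(j)$.

\medskip
\emph{Step 2. Boundedly many blocks $F_k$ matter.}
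Let $\Omega$ be the set of $n\in W$ such that $\|z(n)\|\le2$ and $\mass(z(n)_{E_k})\le\varepsilon_k/10$ for all $k\ge q_0$. By \eqref{d0} and Lemma \ref{rare}, $\#\Omega\ge\delta_0\#W$. Lemma \ref{clean} and \eqref{flat} give
\begin{equation}\label{four}
\sum_{k=q_0}^K\ \sum_{j}\mu_k(j)\,h_k(j+n)\le4\qquad(n\in\Omega).
\end{equation}
Fix $k\ge q_0$ and $j$. By (H4), we have $h_k(j+n)<2^{-q_0}$ for at most $2^{-q_0}\#W\le\#\Omega/2$ times $n\in W$. Averaging \eqref{four} over $\Omega$ therefore gives
\begin{equation}\label{total}
\sum_{k=q_0}^K\bar\mu_k\le2^{q_0+3}.
\end{equation}

Call a node $k\in[q_0,K]$ \emph{active} if $\bar\mu_k>4L_k/H_k$. For such a $k$ there is $j$ with $\mu_k(j)H_k>4$. By \eqref{four} and (H2), $\Omega$ then misses at least half of the residue classes modulo $L_k$. The $L_k$ are distinct primes whose product divides $\#W$. By the Chinese remainder theorem, there are at most
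\[
s=\lfloor\log_2(1/\delta_0)\rfloor
\]
active nodes. The set of active nodes depends on $K$, but $s$ does not.

\medskip
\emph{Step 3. Some active node has a small initial segment of depth $p$.}
Fix $p\ge q_0$. We claim that there is $c_p>0$ such that, for all large $K$, some active node $k$ satisfies
\begin{equation}\label{claim}
\dep(k)\ge p\qquad\text{and}\qquad\bar\mu_k\,2^{-(k|p)}\ge c_p .
\end{equation}

Choose $p'\ge p$ with $2^{-p'}\le\delta_p$. By \eqref{dp} and Lemma \ref{rare}, a proportion at least $\delta_p$ of the times $n\in W$ satisfy $\|z(n)\|\le2$, $\mass(z(n)_{E_p})>\varepsilon_p$, and $\mass(z(n)_{E_k})\le\varepsilon_k$ for all $k>p'$. Sort these times according to the largest $k$ with $\mass(z(n)_{E_k})>\varepsilon_k$. We obtain $q\in[p,p']$ and $\Omega'\subset W$, with $\#\Omega'\ge(\delta_p/p')\#W$, such that for $n\in\Omega'$
\[
\|z(n)\|\le2,\qquad\mass(z(n)_{E_q})>\varepsilon_q,\qquad\mass(z(n)_{E_k})\le\varepsilon_k\quad(k>q).
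\]
Put
\[
\sigma(n)=\sum_{\substack{k\text{ active}\\ \dep(k)\ge q}}\ \sum_{j:\ j+n\in I_{k,q}}\mu_k(j).
\]
By \eqref{LH}, the sum of $\bar\mu_k$ over the nodes $k\ge q$ which are not active is at most $\varepsilon_q/10$. Together with \eqref{flat}, this gives
\[
\mass(\Theta_q\xi(n))\le\sigma(n)+\varepsilon_q/10+1/H_K\qquad(n\in W).
\]
Lemma \ref{clean} applies with this $q$ at every $n\in\Omega\cup\Omega'$, and yields
\[
\big|\mass(z(n)_{E_q})-\mass(\xi(n)_{E_q})\big|\le\sigma(n)+\varepsilon_q/5+1/H_K .
\]
Also, $\mass(\xi(n)_{E_q})$ varies by at most $1/H_K$ on $W$, by \eqref{flat}.

Suppose that $\sigma\le\varepsilon_q/10$ at some $n\in\Omega$ and at some $n'\in\Omega'$. Then
\[
\tfrac9{10}\varepsilon_q<\mass(z(n')_{E_q})-\mass(z(n)_{E_q})\le\tfrac6{10}\varepsilon_q+3/H_K .
\]
This is false for large $K$, because $\varepsilon_q\ge\varepsilon_{p'}$. So $\sigma>\varepsilon_q/10$ on all of $\Omega$ or on all of $\Omega'$. Averaging $\sigma$ over $W$, and using $\#I_{k,q}/L_k\le2^{-(k|q)}\le2^{-(k|p)}$, we get
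\[
\sum_{\substack{k\text{ active}\\ \dep(k)\ge p}}\bar\mu_k\,2^{-(k|p)}\ge\frac{\varepsilon_{p'}}{10}\min\Big(\delta_0,\frac{\delta_p}{p'}\Big).
\]
The right side does not depend on $K$, and the sum has at most $s$ terms. This proves \eqref{claim}.

\medskip
\emph{Step 4. The branch.}
Let $k$ satisfy \eqref{claim}. By \eqref{total}, the node $k|p$ lies in a finite set $\mathcal F_p$ independent of $K$. Moreover $\bar\mu_k\ge c_p$, and all the parameters $\rho$ of $F_k$ lie in $J_{k|p}$. Apply \eqref{radii} with $\eta$ smaller than all the non-zero distances from $r$ to the intervals $J_a$, $a\in\mathcal F_p$. For large $K$ it shows that $r\in\overline{J_{k|p}}$.

For each large $K$, list the active nodes as $k^K_1,\dots,k^K_s$, with repetitions if necessary. Fix a non-principal ultrafilter $\mathcal U$ on $\N$. Since $\mathcal F_p$ is finite, for each $p\ge q_0$ there are an index $i(p)\le s$ and a node $a_p$ such that $r\in\overline{J_{a_p}}$ and
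\[
\big\{K:\ a_p\text{ is the initial segment of depth }p\text{ of }k^K_{i(p)}\big\}\in\mathcal U .
\]
Some value of $i(p)$ occurs for infinitely many $p$. Any two of the corresponding nodes $a_p$ are initial segments of a common node, because two members of $\mathcal U$ intersect. So these nodes and their initial segments form a branch. The intervals along a branch are nested, hence $r$ lies in the closure of each of them. By Lemma \ref{tree}, $r\in R$.
\end{proof}

Propositions \ref{yes} and \ref{no} give $\MF(T)=M$. This completes the proof of Theorem \ref{main}.

\begin{rem}
Whatever the set $M\subset(1,\infty)$, the operator just constructed has $tT$ mixing for every $t>1$. Indeed, for each rational $\rho\in(0,1)$, the vectors $Ve^k_{\rho,0}=y_k+e^k_{\rho,0}$ form a dense set of periodic points of $T/\rho$. Taking $\rho<1/t$ gives a dense set of vectors $u$ with $(tT)^nu\to0$. Taking $\rho>1/t$ gives a dense set of vectors $v$ which can be written as $v=(tT)^nw_n$ with $w_n\to0$. Then $u+w_n\to u$ and $(tT)^n(u+w_n)\to v$.
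\end{rem}

\begin{rem}
Combining Theorem \ref{main} with \cite[Theorem 6.28]{BM} settles the case of complex scalars too. The sets $\{\lambda\in\C:\ \lambda T\text{ is frequently hypercyclic}\}$ are exactly the rotation invariant analytic subsets of $\C$ which are bounded away from $0$.
\end{rem}

\section{Remark: analytic sets on Hilbert space?}\label{final}

The construction of Section \ref{analytic} relies on the geometry of $\ell^1$. In the block $E_k$, infinitely many cycles, one for each rational $\rho$, feed the same vector $y_k$. This defines a bounded map on an $\ell^1$-sum, but not on an $\ell^2$-sum. On Hilbert space we have shown only that the class of the sets $\MF(T)$ contains the $G_\delta$ sets bounded away from zero and is contained in the class of analytic sets.

\begin{quest}
Is every analytic subset of $(0,\infty)$ which is bounded away from zero equal to $\MF(T)$ for some Hilbert space operator $T$?
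\end{quest}

\end{document}
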